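# A short proof of affine dimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Vermeulen's uniform bound for integral points on affine varieties that are not cylindrical over a curve. The proof uses one local determinant lemma, which we prove in full, and all its auxiliary polynomials have bounded degree. Salberger's global determinant method is replaced by a passage from the modulus $p^r$ to the modulus $p'^{\,r}$, one prime factor at a time.

## 1. Introduction

For $X\subset\mathbb A^n$, let $N(X,B)$ be the number of points of $X$ in $\mathbb Z^n\cap[-B,B]^n$. A variety $X$ of dimension $m$ is *cylindrical over a curve* if some surjective $\mathbb Q$-linear map $\mathbb A^n\to\mathbb A^{n-m+1}$ sends $X$ onto a curve. (Surjectivity is implicit in [V]. Requiring it can only strengthen the theorem.) Put
$$\theta=\max\{1/2,\ 1/\sqrt d\}.$$

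**Theorem** (Vermeulen [V, Theorem 1.2]). *Let $X\subset\mathbb A^n$ be an irreducible variety over $\mathbb Q$, of dimension $m$ and degree $d\ge3$, which is not cylindrical over a curve. For all $B\ge1$ and $\varepsilon>0$,*
$$N(X,B)\ll_{n,d,\varepsilon}B^{m-2+2\theta+\varepsilon}.$$
*Thus the exponent is $m-1+\varepsilon$ if $d\ge4$, and $m-2+2/\sqrt3+\varepsilon$ if $d=3$.*

### Previous work

Building on Bombieri–Pila [BP], Pila [P] obtained the exponent $m-1+1/d+\varepsilon$ for all irreducible $X$. For hypersurfaces that are geometrically integral at infinity, Browning, Heath-Brown and Salberger [BHS] proved the theorem when $d\ge6$, using Heath-Brown's local $p$-adic determinant method [HB]. Salberger [S] reached $d\ge3$ in that setting with his global determinant method.

His argument was refined and streamlined in [CCDN], [BCN] and [BCK]. The short deduction in [BCN] rests on two substantial inputs: an auxiliary polynomial of unbounded degree from the global method, and a bound for points on curves that is quadratic in the degree. The hypothesis at infinity was weakened in [CDHNV] and removed in [V]. See [BPW] for a survey. The recent preprint [HL] announces the optimal exponent for projective cubics, which is a different statement from the one above.

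The only proof of the full theorem that I know is Vermeulen's. It has three parts.

1. Points off the lines of a surface are counted by quoting [S, Theorem 7.2] and curve bounds from [CCDN].
2. Lines are counted by developing a global determinant method on $\mathbb P^1\times\mathbb P^1$ with polynomial dependence on the degree. This uses the Weil bound, Noether forms and the Bombieri–Vaaler theorem, and is followed by techniques of Ellenberg–Venkatesh and Walkowiak.
3. Higher dimensions are reached through quoted projection and slicing results.

### What is new

The statement is Vermeulen's. The contribution here is a simpler proof of each of the three parts.

1. Section 4 counts points off lines by exchanging one small prime for another. It uses neither the global method nor any curve of unbounded degree.
2. Section 5 counts lines with the same local lemma and the divisor bound.
3. Section 6 reduces to surfaces by a tangent-space argument, directly in any codimension.

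The only point-counting estimate we quote is the trivial bound. We do not track the dependence on $d$, and we do not treat the extension to global fields sketched in [V, §6].

Several ideas are borrowed. Section 3 is Heath-Brown's method [HB], written for composite moduli. Comparing auxiliary curves for neighbouring moduli, and applying Bézout when they differ, is an idea of Salberger [S]. His chain of moduli reaches down to $1$, which forces auxiliary curves of large degree. Ours stays at essentially constant size. The resultant argument in Case 3 of Section 5 is adapted from [V, §4.1]. Summing over lines by the height of their direction, and slicing by linear forms of bounded height, follow [BHS]. Adaptive auxiliary primes are also announced in [O] for a different problem. I have not compared the details, and use nothing from that work.

## 2. Conventions and standard facts

Fix $n$, $d$ and $0<\varepsilon<1$. *Bounded* means bounded in terms of $n,d,\varepsilon$, and all implied constants are of this kind. We may assume that $B$ is large in terms of $n,d,\varepsilon$. It suffices to prove the theorem with $8\varepsilon$ in place of $\varepsilon$.

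A rational number is *moderate* if its numerator and denominator have size at most $B^{O(1)}$. A point is moderate if its coordinates are. A polynomial is moderate if it has bounded degree and moderate integer coefficients. The constants in the conclusion of each lemma depend on those in its hypotheses.

Let $\mathcal P$ be the set of primes in $[B^\varepsilon,2B^\varepsilon]$. By Chebyshev's estimates $\#\mathcal P\to\infty$, whereas a nonzero moderate integer has $O(1)$ prime factors in $\mathcal P$. Hence:

**(P)** *Every nonzero moderate integer is coprime to some $p\in\mathcal P$.*

Until the final step, varieties are closed subsets of complex affine space, and irreducibility is over $\mathbb C$. The degree of a reducible variety is the sum of the degrees of its components. We use four standard facts.

**(G1) Bézout** [He, §2]. We have $\deg(Y\cap Z)\le\deg Y\deg Z$. The closure of a linear image of $Y$ has degree at most $\deg Y$. An irreducible $Y$ is the common zero set of polynomials of degree at most $\deg Y$.

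**(G2) The trivial bound.** We have $N(Y,B)\le(\deg Y)(2B+1)^{\dim Y}$. This follows from (G1) by slicing each component along a nonconstant coordinate.

**(G3) Bertini** [J, Théorème 6.3]. Let $Y$ be irreducible and $j<\dim Y$. A general affine subspace of codimension $j$ meets $Y$ in an irreducible variety of dimension $\dim Y-j$ and degree $\deg Y$. The intersection is transverse at its general point.

**(G4) Constructibility.** In an algebraic family of varieties, the parameters whose fibre is irreducible of a given dimension and degree form a constructible set. So do the parameters satisfying any condition built from polynomial equations by Boolean operations and quantifiers. These are consequences of Chevalley's theorem and [EGA, Théorème 9.7.7].

## 3. The local determinant method

In this section the number $\nu$ of variables is bounded.

**Lemma 1.** *Let $F\ne0$ be a complex polynomial of bounded degree vanishing on a set $S$ of moderate rational points. Then either a nonzero scalar multiple of $F$ is moderate, or some moderate polynomial in the same variables vanishes on $S$ and is not divisible by $F$.*

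*Proof.* For polynomials of degree at most $\deg F$, vanishing on $S$ is a homogeneous linear system in boundedly many coefficients. After clearing denominators in each equation, the system has moderate integer entries. It has a nonzero solution, so Cramer's rule gives a nonzero moderate solution $F^*$. If $F$ divides $F^*$, the quotient is constant. ∎

Let $Y\subset\mathbb C^\nu$ be irreducible, of dimension $k\in\{1,2\}$ and bounded degree. List the monomials in $k$ variables by increasing degree, and let $e_1\le e_2\le\cdots$ be their degrees. Put $E(s)=e_1+\dots+e_s$. Then
$$e_i=i-1\quad(k=1),\qquad e_i=\sqrt{2i}+O(1)\quad(k=2).\tag{1}$$

**Lemma 2.** *If $1\le\delta\le\deg Y$ is an integer, there are monomials $g_1,g_2,\dots$, linearly independent as functions on $Y$, with $\deg g_i\le e_{\lceil i/\delta\rceil}+\delta-1$.*

*Proof.* For general linear forms $y_1,\dots,y_k$, the extension $\mathbb C(Y)/\mathbb C(y_1,\dots,y_k)$ has degree $\deg Y$. A general linear form $z$ is a primitive element. So the products $y^\alpha z^a$ with $0\le a<\delta$ are independent on $Y$. The polynomials of degree at most $e_{\lceil i/\delta\rceil}+\delta-1$ therefore span a space of functions of dimension at least $i$. Choose the $g_i$ successively. ∎

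Let $S\subset Y$ be a set of moderate rational points, $J$ an integer polynomial, and $q>1$ an integer. Call $x\in S$ *$q$-regular* if $x\in\mathbb Z_p^\nu$ and $J(x)\in\mathbb Z_p^\times$ for every prime $p\mid q$. A *$q$-class* is an equivalence class of $q$-regular points under congruence modulo $q$.

**Lemma 3.** *There is a moderate polynomial $J$, not identically zero on $Y$, such that the following hold whenever $q$ has at most two distinct prime factors.*

*(a) There are $O(q^k)$ $q$-classes.*

*(b) If $x^{(1)},\dots,x^{(s)}$ lie in one $q$-class and $g_1,\dots,g_s$ are integer polynomials, then $q^{E(s)}$ divides the numerator of $\det(g_i(x^{(l)}))_{i,l}$.*

*Proof.* Renumber the coordinates so that $x_1,\dots,x_k$ are algebraically independent on $Y$. For $j>k$, let $F_j(x_1,\dots,x_k,x_j)$ be the irreducible polynomial vanishing on $Y$. It involves $x_j$ and has bounded degree by (G1). A polynomial in these variables vanishes on $Y$ exactly when $F_j$ divides it.

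Apply Lemma 1 to each $F_j$. If the second alternative ever occurs, take $J$ to be the polynomial it provides. Then no point is $q$-regular and there is nothing to prove. Otherwise scale each $F_j$ to be moderate, and put
$$J=\prod_{j>k}\partial F_j/\partial x_j .$$
No factor vanishes identically on $Y$, so neither does $J$. By the Chinese remainder theorem it suffices to treat $q=p^a$.

(a) Fix $x_1,\dots,x_k$ modulo $q$. Each remaining $x_j$ is a root modulo $q$ of a one-variable polynomial of bounded degree, and is a simple root modulo $p$. By Hensel's lemma there are $O(1)$ such roots.

(b) Fix a point $y$ of the class. For $x$ in the class put $T(x)=(x_1-y_1,\dots,x_k-y_k)\in(q\mathbb Z_p)^k$. The formal implicit function theorem gives $\phi_j\in\mathbb Z_p[[T_1,\dots,T_k]]$ with
$$\phi_j(0)=y_j,\qquad F_j(y_1+T_1,\dots,y_k+T_k,\phi_j(T))=0.$$
Uniqueness in Hensel's lemma gives $x_j=\phi_j(T(x))$ throughout the class. So each $g_i(x)$ is a power series in $T(x)$ with coefficients in $\mathbb Z_p$.

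Expand the determinant by multilinearity. It becomes a convergent $\mathbb Z_p$-linear combination of determinants $\det(T(x^{(l)})^{\alpha_i})_{i,l}$. Such a determinant is zero unless the multi-indices $\alpha_i$ are distinct. In that case it is divisible by $q^{\sum|\alpha_i|}$, and $\sum|\alpha_i|\ge E(s)$. ∎

**Corollary 4.** *Suppose also that $S\subset\mathbb Z^\nu\cap[-B,B]^\nu$ and $q\ge B^{\delta^{-1/k}+\varepsilon}$, where $\delta=\deg Y$. Then each $q$-class lies in the zero set of a polynomial of bounded degree that does not vanish identically on $Y$.*

*Proof.* Take the monomials of Lemma 2. By (1), $\deg g_i\le\delta^{-1/k}e_i+O(1)$. Since $E(s)/s\to\infty$, there is a bounded $s\ge2$ with
$$\sum_{i\le s}\deg g_i\le(\delta^{-1/k}+\varepsilon/2)E(s).$$
For any $s$ points of the class, the determinant in Lemma 3(b) is an integer of size at most
$$s!\,B^{(\delta^{-1/k}+\varepsilon/2)E(s)}<q^{E(s)},$$
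so it is zero. The matrix of values of $g_1,\dots,g_s$ on the class thus has rank less than $s$. Hence a nontrivial linear combination of the $g_i$ vanishes on the class. ∎

## 4. Points off lines: exchanging primes

In Sections 4 and 5, $X\subset\mathbb C^n$ is an irreducible surface of degree $d$, and $S=X\cap\mathbb Z^n\cap[-B,B]^n$. A line is *rich* if it lies in $X$ and contains at least two points of $S$.

**Proposition 5.** *All but $O(B^{2\theta+8\varepsilon})$ points of $S$ lie on rich lines.*

The idea is to apply Corollary 4 twice with the same modulus, first to cover a class by curves and then to cover it by points. The obstacle is that a point regular on $X$ need not be regular on its auxiliary curve. So we change the prime gradually, and show that the curve almost never changes with it.

*Proof.* Put $r=\lceil\theta/\varepsilon\rceil+1$. For $p,p'\in\mathcal P$, possibly equal, put
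$$q_i=p^{\,r-i}p'^{\,i}\qquad(0\le i\le r).$$
Then $B^{\theta+\varepsilon}\le q_i\ll B^{\theta+2\varepsilon}$.

Let $J_X$ be given by Lemma 3 for $(X,S)$. By (G2), only $O(B)$ points of $S$ satisfy $J_X(x)=0$. Discard them.

For each modulus $q$ of the above form, Corollary 4 and Bézout cover each $q$-class by $O(1)$ irreducible curves on $X$ of bounded degree. Fix one such cover for every $q$ and every $q$-class. Write $\mathcal C_q(x)$ for the cover of the class containing $x$. For each curve $C$ that occurs, fix a polynomial $J_C$ given by Lemma 3 for $(C,S\cap C)$.

Say that the pair $(p,p')$ *catches* $x\in S$ if $J_X(x)$ is coprime to $pp'$ and at least one of the following holds.

1. For some $i<r$, the point $x$ lies on two distinct curves of $\mathcal C_{q_i}(x)\cup\mathcal C_{q_{i+1}}(x)$.
2. The point $x$ lies on a curve $C\in\mathcal C_{q_0}(x)$ with $J_C(x)=0$.
3. The point $x$ lies on a curve $C\in\mathcal C_{q_r}(x)$ that is not a rich line, and $p'\nmid J_C(x)$.

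*Few points are caught.* In case 1, the class of $x$ modulo $q_ip'=q_{i+1}p$ determines both covers. Bézout then leaves $O(1)$ possibilities for $x$. In case 2, the class modulo $q_0$ likewise leaves $O(1)$ possibilities.

In case 3, fix the class modulo $q_r$ and one of the $O(1)$ curves $C$. If $C$ is a line, it contains at most one point of $S$. Otherwise $\deg C\ge2$, and the points in question lie in a single $q_r$-class of $C$. Since $q_r\ge B^{1/2+\varepsilon}$, Corollary 4 and Bézout show that there are $O(1)$ of them.

All these moduli are $O(B^{\theta+3\varepsilon})$. By Lemma 3(a), each pair catches $O(B^{2\theta+6\varepsilon})$ points. There are $O(B^{2\varepsilon})$ pairs, so $O(B^{2\theta+8\varepsilon})$ points are caught in all.

*Every remaining point $x$ lies on a rich line.* By (P), choose $p\in\mathcal P$ not dividing $J_X(x)$. Choose $C\in\mathcal C_{p^r}(x)$ through $x$. Since $(p,p)$ does not catch $x$, we have $J_C(x)\ne0$. By (P) again, choose $p'\in\mathcal P$ not dividing $J_X(x)J_C(x)$.

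Now use the pair $(p,p')$. Suppose that $C\in\mathcal C_{q_i}(x)$ with $i<r$. Some curve of $\mathcal C_{q_{i+1}}(x)$ passes through $x$, and it must be $C$ because case 1 fails. By induction $C\in\mathcal C_{q_r}(x)$. Since case 3 fails, $C$ is a rich line. ∎

## 5. Points on lines

For a nonempty variety $Y\subset\mathbb C^n$, define the vector space
$$D(Y)=\{v\in\mathbb C^n:\ Y+\mathbb Cv=Y\}.$$
Each rich line has a primitive direction vector $v\in\mathbb Z^n$, unique up to sign. Write $|v|$ for its maximum norm.

**Proposition 6.** *Suppose that $D(X)=0$. For $1\le H\le4B$, there are $O(HB^{3\varepsilon})$ rich lines with $|v|\le H$.*

*Proof.* By symmetry it suffices to count lines with $v_1>0$. A complex line on which $x_1$ is nonconstant can be written uniquely as $\beta+\mathbb C\xi$ with $\xi_1=1$ and $\beta_1=0$. The pairs $(\xi,\beta)$ whose line lies in $X$ form a variety $\Phi\subset\mathbb C^{2n}$, of bounded degree by (G1).

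The union of infinitely many lines on $X$ is Zariski dense in $X$. If infinitely many had the same direction $\xi$, the closed set $\{x:x+\mathbb C\xi\subset X\}$ would be all of $X$, contrary to $D(X)=0$. So the map $(\xi,\beta)\mapsto\xi$ has finite fibres on $\Phi$. The directions $\xi$ lie on the curve at infinity of $X$, and hence $\dim\Phi\le1$.

It is therefore enough to consider one irreducible curve $\Gamma$ that is a component of $\Phi$. Some coordinate $t=\xi_j$ is nonconstant on $\Gamma$. By Bézout it takes each value $O(1)$ times. Let $S'\subset\Gamma$ represent the lines to be counted. Its points are moderate, since
$$\xi=v/v_1,\qquad\beta=a-a_1\xi$$
for any $a\in S$ on the line. Fix a bounded integer $M$ with $(2M-1)\varepsilon\ge8$.

**Claim.** *Suppose that $g_1,\dots,g_{2M}$ are integer polynomials of bounded degree, linearly independent on $\Gamma$. Suppose that at each point of $S'$, every $v_1^Mg_i$ is an integer of size $O(B^3H^M)$. Then $\#S'\ll HB^{3\varepsilon}$.*

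To prove this, apply Lemma 3 to $(\Gamma,S')$. For $p\in\mathcal P$, let $q$ be the least power of $p$ with $q\ge HB^\varepsilon$. Then $q\le2HB^{2\varepsilon}$. For $2M$ points of one $q$-class, the determinant of the values $v_1^Mg_i$ is an integer of size $O\big((B^6H^{2M})^M\big)$. It is divisible by
$$q^{E(2M)}=q^{M(2M-1)}\ge(B^8H^{2M-1})^M .$$
As $H\le4B$ and $B$ is large, the determinant is zero. So a nontrivial combination of the $g_i$ vanishes on the class, which therefore has $O(1)$ points.

By Lemma 3(a), there are thus $O(q)$ points that are $q$-regular. Apart from the $O(1)$ zeros of $J$ on $\Gamma$, each point of $S'$ is $q$-regular for some $p\in\mathcal P$: apply (P) to $v_1$ times the numerator of the value of $J$. Summing over $p$ proves the Claim.

**Case 1: the closure of $\xi(\Gamma)$ is not a line.** Lemma 2 with $k=1$ and $\delta=2$ gives $2M$ monomials in $\xi$, of degree at most $M$, that are independent on $\Gamma$. The Claim applies.

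From now on, suppose that $\xi(\Gamma)$ lies in a line. The directions then span a two-dimensional vector space $W$. We may assume that $S'$ contains two lines with independent directions $v,v'$, since otherwise $t$ is constant on $S'$ and $\#S'=O(1)$.

The $3\times3$ minors of the matrix with rows $x,v,v'$ are integer linear forms in $x$. They have coefficients $O(B^2)$ and common kernel $W$. Since $X$ is not a translate of $W$, one of these forms, say $\lambda$, is nonconstant on $X$.

Put $u=\lambda(\beta)$. This is the constant value of $\lambda$ along the line $\beta+\mathbb C\xi$. The function $u$ is nonconstant on $\Gamma$, because the corresponding lines are dense in $X$. At a point of $S'$ we have
$$u=\lambda(a)\in\mathbb Z,\qquad u=O(B^3).$$
Let $G(t,u)=0$ be the irreducible relation between $t$ and $u$ on $\Gamma$. It has bounded degree by (G1), and it involves both variables.

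**Case 2: $\deg_uG\ge2$.** The $2M$ functions $t^i$ and $ut^i$, for $0\le i<M$, are independent on $\Gamma$. The Claim applies.

**Case 3: $G=Q(t)u-P(t)$.** Here $P$ and $Q$ are coprime, and $h=\max(\deg P,\deg Q)\ge1$. Apply Lemma 1 to $G$ and the values of $(t,u)$ on $S'$. In the second alternative, $\#S'=O(1)$ by Bézout. So we may assume that $P$ and $Q$ are moderate.

Homogenize them to binary forms $\tilde P(y,z)$ and $\tilde Q(y,z)$ of degree $h$. Their resultant $R$ is a nonzero moderate integer. Both $Ry^{2h-1}$ and $Rz^{2h-1}$ lie in the ideal $(\tilde P,\tilde Q)$ of $\mathbb Z[y,z]$.

At a point of $S'$, write $t=y/z$ in lowest terms, so that $|y|,|z|\le H$. Then $\tilde P(y,z)=u\tilde Q(y,z)$ with $u\in\mathbb Z$. Hence $\tilde Q(y,z)$ divides both $Ry^{2h-1}$ and $Rz^{2h-1}$, and so it divides $R$. By the divisor bound, $R$ has $O(B^\varepsilon)$ divisors $c$. By (G2), each equation $\tilde Q(y,z)=c$ has $O(H)$ solutions in this range. So $t$ takes $O(HB^\varepsilon)$ values on $S'$, each of them $O(1)$ times. ∎

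A rich line has $|v|\le2B$ and contains at most $1+2B/|v|\le4B/|v|$ points of $S$. Sum Proposition 6 over the dyadic ranges $H/2<|v|\le H$. This shows that rich lines contain $O(B^{1+3\varepsilon}\log B)$ points of $S$ in total. With Proposition 5 we obtain:

**Corollary 7.** *If $X\subset\mathbb C^n$ is an irreducible surface of degree $d$ with $D(X)=0$, then $N(X,B)\ll B^{2\theta+8\varepsilon}$.*

## 6. Slicing, and proof of the theorem

Let $X\subset\mathbb C^n$ be irreducible, of dimension $m\ge3$ and degree $d\ge3$, with $\dim D(X)\le m-2$. For an $(m-2)\times n$ matrix $L$ and a vector $b\in\mathbb C^{m-2}$, put
$$X_{L,b}=X\cap\{Lx=b\}.$$
Call $(L,b)$ *good* if $X_{L,b}$ is an irreducible surface of degree $d$ with $D(X_{L,b})=0$.

**Lemma 8.** *There is a nonzero complex polynomial $\Psi$ of bounded degree such that $(L,b)$ is good whenever $\Psi(L,b)\ne0$.*

*Proof.* We first show that the good pairs are Zariski dense.

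Take a general pair $(L',b')$ with $m-1$ rows. By (G3), $C=X\cap\{L'x=b'\}$ is an irreducible curve of degree $d$. At a general point $x\in C$, the tangent spaces satisfy $T_xX\cap\ker L'=T_xC$. Consider the closed cone
$$V=\{v\in\mathbb C^n:\ C+\mathbb Cv\subset X\},$$
and let $K$ be its linear span. For every $x\in C$ we have $V\subset T_xX$, and so $K\subset T_xX$. Thus $K\cap\ker L'\subset T_xC$ for general $x\in C$. Since $C$ is not a line, its tangent direction is not constant. Therefore
$$K\cap\ker L'=0,\qquad\text{and hence}\qquad\dim K\le m-1.\tag{2}$$

Suppose that $\dim V=m-1$. Then $V=K$ and $\mathbb C^n=\ker L'\oplus K$. So $C+K\cong C\times K$ is a closed $m$-dimensional subvariety of $X$. It follows that $X=C+K$ and $K\subset D(X)$, contrary to hypothesis.

Thus $\dim V\le m-2$, and the cone $L'(V)$ is not dense in $\mathbb C^{m-1}$. For a general $(m-2)\times(m-1)$ matrix $A$, the line $\ker A$ therefore meets $L'(V)$ only in $0$. Put $(L,b)=(AL',Ab')$, so that $C\subset X_{L,b}$. Any $v\in D(X_{L,b})$ lies in $V$ and satisfies $AL'v=0$. Hence $L'v=0$, and $v=0$ by (2).

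The map $(A,L',b')\mapsto(AL',Ab')$ is onto, so $D(X_{L,b})=0$ for a dense set of pairs. The other requirements for goodness hold on a dense open set by (G3). This proves density.

It remains to bound the degree. By (G1), $X$ is cut out by $\binom{n+d}{d}$ polynomials of degree at most $d$. Regard their coefficients $c$ as parameters. By (G4), the triples $(c,L,b)$ whose slice is not good form a constructible set that depends only on $n,m,d$. Write it as a finite union of pieces
$$\{F_1=\dots=F_l=0,\ F_0\ne0\}.$$
Now substitute the coefficients $c$ of $X$. For each piece that stays nonempty, some $F_i$ with $i\ge1$ stays nonzero. Otherwise that piece would be a nonempty open set containing no good pair. Let $\Psi$ be the product of one such $F_i$ from each of these pieces. ∎

**Proof of the Theorem.** Suppose first that $X$ is reducible over $\mathbb C$. Its components are Galois conjugate, so every rational point lies on all of them. Two components meet in dimension at most $m-1$. By (G1) and (G2), $N(X,B)\ll B^{m-1}$, which suffices.

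Now suppose that $X$ is irreducible over $\mathbb C$, so that $m\ge1$. The space $D(X)$ is stable under $\operatorname{Aut}(\mathbb C)$, and hence is defined over $\mathbb Q$. If it contained a rational subspace of dimension $m-1$, the quotient map by that subspace would send $X$ onto a curve. Therefore $\dim D(X)\le m-2$, and in particular $m\ge2$. The case $m=2$ is Corollary 7.

Let $m\ge3$, and take $\Psi$ from Lemma 8. Since $\Psi\ne0$, there is a pair $(L,b_0)$ with entries in $\{0,1,\dots,\deg\Psi\}$ and $\Psi(L,b_0)\ne0$. The slice $X_{L,b_0}$ is nonempty, so $\Psi(L,Lx)$ does not vanish identically on $X$. By (G1) and (G2), its zeros on $X$ contribute $O(B^{m-1})$ points.

Every other point to be counted lies on a good slice $X_{L,b}$, where $b\in\mathbb Z^{m-2}$ and $|b|\ll B$. Applying Corollary 7 to these $O(B^{m-2})$ surfaces gives
$$N(X,B)\ll B^{m-1}+B^{m-2}\,B^{2\theta+8\varepsilon}\ll B^{m-2+2\theta+8\varepsilon}.\qquad∎$$

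**Remark.** The affine cone over a geometrically irreducible projective variety $Z$ of degree $d\ge2$ is not cylindrical over a curve. Indeed, that curve would be an irreducible cone, hence a line, and $Z$ would be linear. So the argument also proves Salberger's uniform bound $O_{n,d,\varepsilon}(B^{\dim Z+\varepsilon})$ for rational points of height at most $B$ when $d\ge4$, without the global determinant method.
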